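\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}

\begin{document}

\title[Colorful selection for ellipsoids]
{A Colorful Steinitz Theorem for Ellipsoids with Different Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colorful Steinitz selection is the task of choosing one point from each of $2d$
subsets of $\R^d$ so that the chosen points have a large convex hull. We study the
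case where the convex hull of each set contains an ellipsoid of volume one, with
arbitrary shape and center. We prove that the points can be chosen so that their
convex hull contains an ellipsoid of volume $d^{-O(d)}$ whose center is a convex
combination of the given centers. This settles a conjecture of Ivanov, who asked for
any positive bound depending only on $d$. The number $2d$ is optimal, and so is the
volume up to the constant in the exponent. The main tool is a stability estimate for
determinant-weighted representations of a vector in rainbow cones.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Colorful Steinitz selection}
If the origin is an interior point of the convex hull of $X\subset\R^d$, then it is
an interior point of the convex hull of at most $2d$ points of $X$. This is
Steinitz's theorem \cite{Ste13}. B\'ar\'any, Katchalski and Pach \cite{BKP82} began
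the study of its quantitative versions, in which the selected points must surround a
body of controlled size. They used such a version to prove Helly-type theorems for
volume and diameter.

In the colorful problem we are given $2d$ sets $X_1,\ldots,X_{2d}\subset\R^d$. A
\emph{rainbow set} is obtained by choosing at most one point from each of them. We
write $\B$ for the Euclidean unit ball and $[m]:=\{1,\ldots,m\}$. Ivanov
\cite[Theorem 1.2]{Iva26b} proved that if each $\conv X_i$ contains an
origin-centered ellipsoid of volume one, then the convex hull of some rainbow set
contains an origin-centered ellipsoid of volume $d^{-O(d^2)}$. He conjectured that a
common center is not needed.

\begin{conjecture}[\cite{Iva26b}, Conjecture 5.1]\label{conj}
For every $d\geq1$ there is $\beta_d>0$ with the following property. Suppose that
$c_i+A_i\B\subset\conv X_i$ and $|\det A_i|\geq1$ for every $i\in[2d]$. Then there
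are a rainbow set $R$, a point $c\in\conv\{c_1,\ldots,c_{2d}\}$ and a matrix $A$
such that $c+A\B\subset\conv R$ and $|\det A|\geq\beta_d$.
\end{conjecture}

\subsection{Our contribution}
We prove Conjecture \ref{conj} with a loss that is polynomial per dimension.

\begin{theorem}\label{main}
Let $X_1,\ldots,X_{2d}\subset\R^d$. Suppose that for every $i\in[2d]$ there are
$c_i\in\R^d$ and $A_i\in\R^{d\times d}$ with
$$
c_i+A_i\B\subset\conv X_i,\qquad |\det A_i|\geq1 .
$$
Then there are a rainbow set $R$, a point $c\in\conv\{c_1,\ldots,c_{2d}\}$ and
$A\in\R^{d\times d}$ such that
$$
c+A\B\subset\conv R,\qquad |\det A|\geq(2d)^{-58d}.
$$
\end{theorem}

When all the centers coincide, Theorem \ref{main} improves the bound $d^{-O(d^2)}$
of \cite{Iva26b}.

\begin{corollary}
If $A_i\B\subset\conv X_i$ and $|\det A_i|\geq1$ for every $i\in[2d]$, then
$A\B\subset\conv R$ for some rainbow set $R$ and some $A$ with
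$|\det A|\geq(2d)^{-58d}$.
\end{corollary}

\subsection{Related work}
We first recall the standard examples that limit Theorem \ref{main}, and then
compare it with earlier results.

\subsubsection{Upper bounds}
Let every $X_i$ be $\{\pm\sqrt d\,e_1,\ldots,\pm\sqrt d\,e_d\}$, with $c_i=0$ and
$A_i=I$. No $2d-1$ of these points have the origin in the interior of their convex
hull. Hence the number of colors cannot be reduced.

Next let every $X_i$ be the unit sphere. The convex hull of $2d$ unit vectors is
covered by $\binom{2d}{d}$ simplices with a vertex at the origin, each of volume at
most $1/d!$. Since $\vol\B\geq(2/\sqrt d)^d$, any admissible constant satisfies
$\beta_d\leq(2\mathrm e/\sqrt d)^d$. Together with Theorem \ref{main}, this shows
that the best constant in Conjecture \ref{conj} is $d^{-\Theta(d)}$. We do not
determine the constant in the exponent, and we have not tried to optimize the
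number $58$.

\subsubsection{One color}
If $\B\subset\conv X$, then the convex hull of some $2d$ points of $X$ contains
$r\B$. The value $r=d^{-2d}$ of \cite{BKP82} was improved to $r=1/(6d^2)$ by Ivanov
and Nasz\'odi \cite{IN24}. The conjectured order is $d^{-1/2}$, a question that we
do not address. On the dual side, Nasz\'odi \cite{Nas16} proved the Helly theorem for
volume with the bound $d^{-O(d)}$.

\subsubsection{Colorful theorems for balls}
De Loera, La Haye, Rolnick and Sober\'on \cite[Lemma 2.6]{DLRS17} proved a
quantitative Steinitz theorem with $2d$ colors for concentric balls. Ivanov
\cite{Iva26a} extended it to balls with different centers. These results do not
apply to ellipsoids of different shapes, because no single linear map turns all of
them into balls.

\subsubsection{Colorful theorems for volume}
Dam\'asdi, F\"oldv\'ari and Nasz\'odi \cite{DFN21} proved a colorful Helly theorem
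for volume with $3d$ colors. Ivanov \cite{Iva26b} reduced the number of colors to
$2d$, and proved in the same paper the concentric case of Conjecture \ref{conj}.
His paper is the closest to ours. To our knowledge, no positive bound was known in
general dimension when both the shapes and the centers vary.

\subsection{Our techniques}
Suppose that $x_i\in X_i$ and $\sum_iw_i(x_i-c_i)=0$ with weights $w_i\geq0$, not
all zero. Then $\conv\{x_i\}$ meets $\conv\{c_i\}$. In the concentric case, Ivanov
\cite{Iva26b} uses $d$ colors to build a basis with a large determinant and the
other $d$ colors to complete such a relation. With different centers the points may
be degenerate even if the vectors $x_i-c_i$ are not. For instance, $X_1=\{-2,0\}$ and
$X_2=\{0,2\}$ allow $x_1=x_2=0$. Fixing a whole simplex first and then completing the
relation would take $2d+1$ colors.

We save one color by working in the opposite order. We first use $d+1$ colors to find
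many positive relations in which two fixed points are far apart. This follows from a
flow argument (Lemma \ref{lem-edge}). Keeping these two points fixed, we extend them
to a large simplex with the other $d-1$ colors (Lemma \ref{lem-complete}). Finally we
insert the new points into the relation with small weights. The insertion may change
the points that occur in the relation. Our stability estimate
(Lemma \ref{lem-stable}) shows that in some outcome the two fixed points survive
with comparable weights.

Three ingredients come from \cite{Iva26b}: the passage to finite balanced sets, the
fact that the rainbow cones containing a generic vector have constant total
determinant, and the use of Gurvits's inequality after a common normalization. Our
normalization is a truncated variant of the scaling in \cite{GS02} and
\cite[Lemma 3.1]{Iva26b}.

\subsection{Organization}
Section \ref{sec-pre} collects the notation and the known tools. Section
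\ref{sec-proof} reduces Theorem \ref{main} to a finite statement, proves the three
lemmas just mentioned, and combines them.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations and Lemmas}
For $t\in\R$ put $t_+:=\max(t,0)$ and $t_-:=\max(-t,0)$. We write $T-a$ for
$T\setminus\{a\}$ and $T+b$ for $T\cup\{b\}$. The $\ell$-dimensional volume of the
parallelotope spanned by $y_1,\ldots,y_\ell$ is $\vol(y_1,\ldots,y_\ell)$. For a
symmetric matrix $M$, we let $\sigma_\ell(M)$ be the $\ell$th elementary symmetric
function of its eigenvalues.

Gurvits \cite{Gur08} proved the following inequality. If $p$ is a homogeneous real
stable polynomial of degree $\ell$ in $\ell$ variables with nonnegative
coefficients, then the coefficient of $t_1\cdots t_\ell$ in $p$ is at least
$\frac{\ell!}{\ell^\ell}\inf_{t>0}p(t)/(t_1\cdots t_\ell)$. We use it in the
following form.

\begin{lemma}\label{lem-gurvits}
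Let $Y_1,\ldots,Y_\ell$ be finite families of vectors in a Euclidean space of
dimension at least $\ell$, and put $Q_j:=\sum_{y\in Y_j}yy^T$. Then
$$
\sum_{y_1\in Y_1,\ldots,y_\ell\in Y_\ell}\vol(y_1,\ldots,y_\ell)^2
\geq\frac{\ell!}{\ell^\ell}\,
\inf_{t_1,\ldots,t_\ell>0}\frac{\sigma_\ell(\sum_jt_jQ_j)}{t_1\cdots t_\ell}.
$$
\end{lemma}
\begin{proof}
The polynomial $\det(zI+\sum_jt_jQ_j)$ is real stable \cite{BB08}. Up to a positive
factor, $\sigma_\ell(\sum_jt_jQ_j)$ is obtained from it by differentiating in $z$ and
setting $z=0$, so it is real stable or zero. By the Cauchy--Binet formula its
coefficients are nonnegative, and the coefficient of $t_1\cdots t_\ell$ is the
left-hand side.
\end{proof}

\subsection{Weighted systems}
For $d\geq2$ we set
$$
N:=2d(d+1),\qquad n:=(d+1)N=2d(d+1)^2 .
$$
Note that $8d^2\leq n\leq(2d)^3$.

\begin{definition}
A \emph{weighted system} consists of disjoint nonempty sets of labels
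$L_1,\ldots,L_{2d}$, each of size at most $N$, together with a point $x_a\in\R^d$ and
a mass $m_a\in(0,1]$ for each label $a$. The labels in $L_k$ have \emph{color} $k$.
For $k\in[2d]$ and $a\in L_k$ we put
$$
c_k:=\frac{\sum_{b\in L_k}m_bx_b}{\sum_{b\in L_k}m_b},\qquad
v_a:=m_a(x_a-c_k),\qquad M_k:=\sum_{b\in L_k}v_bv_b^T .
$$
The system is in \emph{general position} if any $d$ vectors $v_a$ of distinct colors
are linearly independent.
\end{definition}

Every color is balanced, that is,
\begin{equation}\label{balance}
\sum_{a\in L_k}v_a=0 .
\end{equation}

\subsection{Rainbow cones}
Fix a weighted system in general position. A \emph{transversal} of a set of colors
contains exactly one label of each of these colors. Let $C\subset[2d]$ with $|C|=d$.
For a transversal $T$ of $C$, put $D(T):=|\det(v_a)_{a\in T}|$ and let $\cone T$ be
the cone generated by $(v_a)_{a\in T}$. Each $u\in\cone T$ has a unique
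representation $u=\sum_{a\in T}\lambda^T_a(u)v_a$. We set $\lambda_a^T(u):=0$ for
$a\notin T$.

A vector is \emph{$C$-generic} if it lies in no hyperplane spanned by $d-1$ vectors
$v_a$ with distinct colors in $C$. In particular, $-v_b$ is $C$-generic whenever the
color of $b$ is not in $C$. For a continuous function $\psi$ of the coefficient
vector and a $C$-generic $u$, define
\begin{equation}\label{Psi}
\Psi(u):=\sum_{T:\ u\in\cone T}D(T)\,\psi\big(\lambda^T(u)\big),
\end{equation}
where $T$ runs over the transversals of $C$. Let $\Sigma_C$ be the union of the
subspaces spanned by $d-2$ vectors $v_a$ with distinct colors in $C$. The case
$\psi\equiv1$ of the next lemma is \cite[Lemma 4.2]{Iva26b}, and the proof is the
same.

\begin{lemma}\label{lem-cover}
The function $\Psi$ extends continuously to $\R^d\setminus\Sigma_C$. If
$\psi\equiv1$, then $\Psi$ is a positive constant, which we denote by $f(C)$.
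\end{lemma}
\begin{proof}
Let $u_0\notin\Sigma_C$. We show that $\Psi(u)$ has a limit as $u\to u_0$ through
$C$-generic vectors. Only the transversals $T$ with $u_0$ on the boundary of
$\cone T$ need attention. For each of them exactly one coefficient
$\lambda_a^T(u_0)$, $a\in T$, vanishes. Group them according to the set $W$ of the
other $d-1$ labels. If $k$ is the color missing from $W$, the group consists of all
the sets $W+a$ with $a\in L_k$, and they all have the same coefficient vector at
$u_0$.

Put $\delta(u):=\det((v_b)_{b\in W},u)$. For $C$-generic $u$ near $u_0$, we have
$u\in\cone(W+a)$ if and only if $\delta(u)\delta(v_a)>0$. By \eqref{balance}, the
numbers $D(W+a)=|\delta(v_a)|$ for these $a$ add up to
$\frac12\sum_{a\in L_k}|\delta(v_a)|$, whatever the sign of $\delta(u)$. Hence the
contribution of each group has a limit. For $\psi\equiv1$ the extension is locally
constant on the connected set $\R^d\setminus\Sigma_C$, and it is positive in the
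interior of any $\cone T$.
\end{proof}

Throughout the rest of the paper,
$$
F:=\max\{f(C):\ C\subset[2d],\ |C|=d\}.
$$

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We derive Theorem \ref{main} from the following statement about weighted systems,
which is proved in Section \ref{sec-final}.

\begin{theorem}\label{finite}
Let $d\geq2$ and $\Delta>0$. Suppose that a weighted system satisfies
$\det M_k>\Delta^2$ for all $k\in[2d]$. Then there are a transversal $R$ of $[2d]$, a
point $c\in\conv\{c_1,\ldots,c_{2d}\}$ and a matrix $A$ such that
$$
c+A\B\subset\conv\{x_a:a\in R\},\qquad|\det A|\geq n^{-19d}\Delta .
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If $d=1$ and $c_1\leq c_2$, choose $x_1\in X_1$ with $x_1\leq c_1-1$ and
$x_2\in X_2$ with $x_2\geq c_2+1$. Then $c=c_1$ and $A=1$ work.

Let $d\geq2$ and fix $k\in[2d]$. By Carath\'eodory's theorem, each of the $2d$ points
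$c_k\pm A_ke_j$ is a convex combination of at most $d+1$ points of $X_k$, with
positive coefficients. Give each term of each combination its own label, and take its
coefficient as its mass. This defines $L_k$. We have $|L_k|\leq N$, and the
barycenter of $L_k$ is the given point $c_k$.

The vector $2A_ke_j$ is a signed sum of at most $2(d+1)$ vectors $v_a$, and different
indices $j$ use disjoint sets of labels. The Cauchy--Schwarz inequality gives
$$
\sum_{j=1}^d\ip{A_ke_j}{u}^2\leq\frac{d+1}{2}\sum_{a\in L_k}\ip{v_a}{u}^2
\qquad\text{for all }u\in\R^d .
$$
Thus $\det M_k\geq(2/(d+1))^d>d^{-d}$. Theorem \ref{finite} with $\Delta=d^{-d/2}$
yields $|\det A|\geq(2d)^{-57d}d^{-d/2}\geq(2d)^{-58d}$.
\end{proof}

It suffices to prove Theorem \ref{finite} for systems in general position. Indeed,
each color has at least two labels, so an arbitrarily small perturbation of the
points $x_a$ achieves general position and keeps $\det M_k>\Delta^2$. Along a
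sequence of perturbations tending to zero, we may assume that $R$ is constant and
that $c$ and $A$ converge. The conclusion passes to the limit. We assume general
position from now on.

\subsection{Stability of rainbow representations}
A \emph{cutoff of scale $t>0$} is a function $\lambda\mapsto\chi(\lambda_a/t)$, where
$a$ is a label and $\chi:[0,\infty)\to[0,1]$ is $2$-Lipschitz and constant on
$[1,\infty)$. The next lemma needs no assumption on the conditioning of the
individual cones.

\begin{lemma}\label{lem-stable}
Let $|C|=d$, let $\psi$ be a product of at most $n$ cutoffs whose scales are at least
$t_0$, and define $\Psi$ by \eqref{Psi}. Let $b$ be a label whose color is not in
$C$, and let $\varepsilon>0$. Then for almost every $u\in\R^d$,
$$
|\Psi(u-\varepsilon v_b)-\Psi(u)|\leq2nF\sqrt{\varepsilon/t_0}.
$$
\end{lemma}
\begin{proof}
Let $j$ be the color of $b$. We may assume that neither $u$ nor $u-\varepsilon v_b$
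lies in a hyperplane spanned by $d-1$ vectors of distinct colors. Then the line
$u-\R v_b$ misses $\Sigma_C$, and all but finitely many of its points are
$C$-generic. By Lemma \ref{lem-cover}, the function $s\mapsto\Psi(u-sv_b)$ is
continuous and piecewise Lipschitz.

Consider one cutoff, with scale $t$ and label $a$ of color $k\in C$. (Cutoffs with
other labels are constant.) For a transversal $T$ of $C$ containing $a$, put
$$
I_T:=\{s\in[0,\varepsilon]:\ u-sv_b\in\cone T,\ \lambda_a^T(u-sv_b)\leq t\}.
$$
By Cramer's rule, $s\mapsto\lambda_a^T(u-sv_b)$ is affine on the interval $I_T$, and
its slope has absolute value $\omega_T:=D(T-a+b)/D(T)$. All the factors of $\psi$
take values in $[0,1]$. By the product rule, this cutoff therefore contributes at
most
\begin{equation}\label{contribution}
\frac2t\sum_{T\ni a}D(T)\,\omega_T\,|I_T|
\end{equation}
to the variation of $\Psi(u-sv_b)$ over $[0,\varepsilon]$.

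We bound \eqref{contribution} by two applications of Lemma \ref{lem-cover}. First,
integrating over $s$,
\begin{equation}\label{first}
\sum_{T\ni a}D(T)\,|I_T|\leq\varepsilon f(C)\leq\varepsilon F .
\end{equation}
Second, let $I_T'\subset[0,t]$ be the set of values of $\lambda^T_a(u-sv_b)$ on
$I_T$, so that $|I_T'|=\omega_T|I_T|$. If $s\in I_T$ gives the value $z$, then
$$
u-zv_a=sv_b+\sum_{a'\in T-a}\lambda^T_{a'}(u-sv_b)\,v_{a'}\in\cone(T-a+b).
$$
The sets $T-a+b$ are distinct transversals of $C-k+j$, and $u-zv_a$ is
$(C-k+j)$-generic for all but finitely many $z$. Integrating over $z$, we get
\begin{equation}\label{second}
\sum_{T\ni a}D(T)\,\omega_T^2\,|I_T|=\sum_{T\ni a}D(T-a+b)\,|I_T'|
\leq t\,f(C-k+j)\leq tF .
\end{equation}
By \eqref{first}, \eqref{second} and the Cauchy--Schwarz inequality, the quantity
\eqref{contribution} is at most $2F\sqrt{\varepsilon/t}$. Summing over the cutoffs
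proves the lemma.
\end{proof}

\subsection{Extending a fixed edge to a large simplex}
Two operations are at our disposal. We may apply an invertible linear map to all the
points, which multiplies $\Delta$ and $|\det A|$ by the same factor. We may also
divide all the masses of one color by a number greater than one. This changes neither
the points nor the centers, although it decreases $\det M_k$. Both operations
preserve general position.

\begin{lemma}\label{lem-normal}
Under the assumptions of Theorem \ref{finite}, these operations lead to a system
with the following properties, for some $S\subset[2d]$.
\begin{itemize}
\item[(a)] $\Tr M_k\leq1$ for all $k$, with equality for at least $d+1$ colors.
\item[(b)] $\Tr M_k=1$ for $k\in S$, and $\sum_{k\in S}M_k\preceq I$.
\item[(c)] $\det M_k>\Delta^2$ for $k\notin S$, and $\Delta\leq1$.
\end{itemize}
\end{lemma}
\begin{proof}
For a positive definite matrix $H$, put
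$$
\Phi(H):=\sum_{k=1}^{2d}\big(\log\Tr(M_kH)\big)_+-\log\det H .
$$
Since the $M_k$ are positive definite, we have
$\Phi(H)\geq2d(\log\|H\|)_+-\log\det H-O(1)$. Hence $\|H\|$ and $\|H^{-1}\|$ are
bounded on each sublevel set, and the set of minimizers is nonempty and compact.
Choose a minimizer $H$ with the largest determinant. After applying $H^{1/2}$ to the
points, we may assume that $H=I$.

Let $S:=\{k:\Tr M_k>1\}$. For a unit vector $y$, the right derivative of
$\Phi(I-syy^T)$ at $s=0$ is nonnegative. This gives
$$
\sum_{k\in S}\frac{M_k}{\Tr M_k}\preceq I .
$$
If exactly $p$ colors have $\Tr M_k\geq1$, then
$\Phi((1+s)I)-\Phi(I)=(p-d)\log(1+s)$ for small $s>0$. This difference is positive by
the choice of the minimizer, so $p\geq d+1$.

Now divide the masses of each color $k\in S$ by $\sqrt{\Tr M_k}$. Then (a), (b) and
the first part of (c) hold. By (b) we have $|S|\leq d$. Any color $k\notin S$ gives
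$\Delta^2<\det M_k\leq1$.
\end{proof}

From now on the system is normalized as in Lemma \ref{lem-normal}, and $f$ and $F$
refer to the normalized system. Fix $C$ with $f(C)=F$. If $S\not\subset C$, choose
$i\in S\setminus C$. Otherwise use (a) to choose $i\notin C$ with $\Tr M_i=1$. Put
$$
C^+:=C+i,\qquad J:=[2d]\setminus C^+ .
$$
Then $|J|=d-1$, and in both cases
\begin{equation}\label{subiso}
\Tr M_i=1,\qquad M_i+\sum_{j\in J\cap S}M_j\preceq I .
\end{equation}

\begin{lemma}\label{lem-complete}
There is a unit vector $\nu$ with $\ip{M_i\nu}{\nu}\geq1/(2d)$ and the following
property. For all $g,x\in\R^d$ there are labels $a_j\in L_j$, $j\in J$, such that
$$
\big|\det\big(g,\,(m_{a_j}(x_{a_j}-x))_{j\in J}\big)\big|
\geq n^{-2d}\,\Delta\,|\ip{\nu}{g}| .
$$
\end{lemma}
\begin{proof}
We first treat the colors in $J\cap S$. Let $\ell:=|J\cap S|$, and consider the
positive semidefinite quadratic form
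$$
q(g):=\sum_{W}\vol\big(g,(v_a)_{a\in W}\big)^2,
$$
where $W$ runs over the transversals of $J\cap S$. We claim that
\begin{equation}\label{claim}
\|g\|=1\ \text{ and }\ \ip{M_ig}{g}\geq\frac1{2d}
\qquad\Longrightarrow\qquad q(g)\geq n^{-d}.
\end{equation}
This is clear if $\ell=0$. Otherwise let $Q_1,\ldots,Q_\ell$ be the compressions to
$g^\perp$ of the matrices $M_j$, $j\in J\cap S$. By \eqref{subiso} and (b), a sum of
$p$ of them has its eigenvalues in $[0,1]$ and its trace at least $p-1+1/(2d)$. Its
$p$th largest eigenvalue is therefore at least $1/(2d^2)$. If
$t_1\geq\cdots\geq t_\ell>0$, then $\sum_jt_jQ_j\succeq t_p(Q_1+\cdots+Q_p)$ for
every $p$, and so
$$
\sigma_\ell\Big(\sum_jt_jQ_j\Big)\geq(2d^2)^{-\ell}\,t_1\cdots t_\ell .
$$
The same holds for any other ordering of the $t_j$. Lemma \ref{lem-gurvits}, applied
in $g^\perp$, gives $q(g)\geq(2\mathrm ed^2)^{-\ell}\geq n^{-d}$. This proves
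\eqref{claim}.

Let $E$ be the span of the eigenvectors of $q$ with eigenvalue at least $n^{-d}$. By
\eqref{claim}, the compression of $M_i$ to $E^\perp$ has trace at most $1/2$. Hence
its compression to $E$ has trace at least $1/2$, and there is a unit vector
$\nu\in E$ with $\ip{M_i\nu}{\nu}\geq1/(2d)$. Moreover,
\begin{equation}\label{qbound}
q(g)\geq n^{-d}\ip{\nu}{g}^2\qquad\text{for all }g\in\R^d .
\end{equation}

We next add the $\ell':=d-1-\ell$ colors in $J\setminus S$. Fix $W$ such that $g$ and
$(v_a)_{a\in W}$ are linearly independent, and let $P$ be the projection onto their
orthogonal complement, which has dimension $\ell'$. Suppose that $\ell'\geq1$. For
$j\in J\setminus S$ the eigenvalues of $M_j$ are at most one. By Cauchy interlacing,
the compression $Q_j'$ of $M_j$ to this complement has
$\det Q_j'\geq\det M_j>\Delta^2$. Minkowski's determinant inequality gives
$$
\det\Big(\sum_jt_jQ_j'\Big)\geq\Delta^2\Big(\sum_jt_j\Big)^{\ell'}
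\geq\Delta^2(\ell')^{\ell'}\prod_jt_j .
$$
By Lemma \ref{lem-gurvits}, the sum of $\vol((Pv_a)_{a\in W'})^2$ over the
transversals $W'$ of $J\setminus S$ is at least $\Delta^2$. This also holds for
$\ell'=0$, because $\Delta\leq1$. Using \eqref{qbound}, we obtain
$$
\sum_{V}\det\big(g,(v_a)_{a\in V}\big)^2\geq\Delta^2q(g)
\geq n^{-d}\Delta^2\ip{\nu}{g}^2,
$$
where $V$ runs over the transversals of $J$. There are at most $n^d$ of them, so some
$V$ satisfies $|\det(g,(v_a)_{a\in V})|\geq n^{-d}\Delta|\ip{\nu}{g}|$.

Finally, for $a\in L_j$ we have
$$
v_a=m_a(x_a-x)-\frac{m_a}{\sum_{b\in L_j}m_b}\sum_{b\in L_j}m_b(x_b-x).
$$
This is a combination of at most $N$ vectors $m_b(x_b-x)$, $b\in L_j$, with
coefficients in $[-1,1]$. We may thus replace the columns $v_a$, one at a time, by
vectors of this form, losing a factor of at most $N$ at each step. The total loss is
at most $n^d$.
\end{proof}

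\subsection{Positive circuits with a long edge}
A \emph{circuit} is a transversal $\Gamma$ of $C^+$ with
$0\in\conv\{v_a:a\in\Gamma\}$. By general position and Cramer's rule,
$\sum_{a\in\Gamma}D(\Gamma-a)v_a=0$. For $a\in\Gamma$ we put
$$
\gamma_\Gamma:=\max_{b\in\Gamma}D(\Gamma-b),\qquad
\lambda_a^\Gamma:=\frac{D(\Gamma-a)}{\gamma_\Gamma}\in(0,1].
$$
Let $\nu$ be the vector from Lemma \ref{lem-complete}, and set $\theta:=n^{-2}$.

\begin{lemma}\label{lem-edge}
There are labels $b,r,h$, not necessarily all distinct, a number $\tau\in(0,1]$, and
a family $\mathcal G$ of circuits containing $b$, $r$ and $h$, such that
\begin{equation}\label{long}
m_r|\ip{\nu}{x_r-x_h}|\geq\theta,\qquad
\sum_{\Gamma\in\mathcal G}\gamma_\Gamma\geq n^{-5}\tau^{1/(2d)}F,
\end{equation}
and every $\Gamma\in\mathcal G$ satisfies
\begin{equation}\label{weights}
\lambda_b^\Gamma=1,\qquad\lambda_r^\Gamma\geq\theta,\qquad
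m_h\lambda_h^\Gamma\geq\frac\tau2,\qquad
m_a\lambda_a^\Gamma\leq\tau\ \ \text{for all }a\in\Gamma .
\end{equation}
\end{lemma}
\begin{proof}
Let $k\in C^+$ and $a\in L_k$. The circuits containing $a$ are the sets $T+a$, where
$T$ is a transversal of $C^+-k$ with $-v_a\in\cone T$. By Lemma \ref{lem-cover},
\begin{equation}\label{marginal}
\sum_{\Gamma\ni a}\gamma_\Gamma\lambda_a^\Gamma=f(C^+-k).
\end{equation}
The colors in $C^+$ have at most $n$ labels in total, so
$\sum_\Gamma\gamma_\Gamma\leq nF$.

Put $\eta_a:=\ip{\nu}{v_a}$. By Lemma \ref{lem-normal}(a), $|\eta_a|\leq1$. For each
circuit $\Gamma$,
$$
Z_\Gamma:=\sum_{a\in\Gamma}(\lambda^\Gamma_a\eta_a)_+
=\sum_{a\in\Gamma}(\lambda^\Gamma_a\eta_a)_-\in(0,d\,].
$$
For $a,a'\in\Gamma$, define
$$
\phi_\Gamma(a,a'):=
\frac{(\lambda^\Gamma_a\eta_a)_+\,(\lambda^\Gamma_{a'}\eta_{a'})_-}{Z_\Gamma}.
$$
We build a flow on the vertex set $C^+$ by sending the amount
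$\gamma_\Gamma\phi_\Gamma(a,a')$ from the color of $a$ to the color of $a'$, for all
$\Gamma$, $a$ and $a'$. By \eqref{marginal}, the outflow and the inflow at $k$ are
$$
f(C^+-k)\sum_{a\in L_k}(\eta_a)_+\qquad\text{and}\qquad
f(C^+-k)\sum_{a\in L_k}(\eta_a)_- .
$$
They are equal by \eqref{balance}, so the flow is a circulation. The outflow at $i$
is
$$
\frac F2\sum_{a\in L_i}|\eta_a|\geq\frac F2\ip{M_i\nu}{\nu}^{1/2}\geq\frac F{2d}.
$$

Put $z_k:=\ip{\nu}{c_k}$, and call the flow from $k$ to $k'$ \emph{descending} if
$z_k\geq z_{k'}$. Let $U:=\{k\in C^+:z_k>z_i\}$. The flow from $i$ to
$C^+\setminus U$ is descending. So is the flow leaving $U$. The latter equals the flow
entering $U$, which is at least the flow from $i$ to $U$. Hence the total descending
flow is at least the outflow at $i$. Writing $\gamma_\Gamma\Phi_\Gamma$ for the part
of it contributed by $\Gamma$, we have
$$
\sum_\Gamma\gamma_\Gamma\Phi_\Gamma\geq\frac F{2d},\qquad
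0\leq\Phi_\Gamma\leq Z_\Gamma\leq d .
$$
Call $\Gamma$ \emph{good} if $\Phi_\Gamma\geq1/(4dn)$. The other circuits contribute
at most $F/(4d)$ to this sum. Therefore
\begin{equation}\label{good}
\sum_{\Gamma\text{ good}}\gamma_\Gamma\geq\frac F{4d^2}\geq\frac Fn .
\end{equation}

Fix a good circuit $\Gamma$. At most $(d+1)^2/4$ pairs have $\phi_\Gamma(a,a')>0$. So
there are $a,a'\in\Gamma$, with colors $k,k'$, such that $z_k\geq z_{k'}$ and
$\phi_\Gamma(a,a')\geq1/(nd(d+1)^2)\geq\theta$. It follows that
$\lambda_a^\Gamma\eta_a\geq\theta$ and $-\lambda_{a'}^\Gamma\eta_{a'}\geq\theta$. Each
of $\lambda^\Gamma_a$, $\lambda^\Gamma_{a'}$, $\eta_a$ and $-\eta_{a'}$ is then at
least $\theta$, and
$$
\ip{\nu}{x_a-x_{a'}}=z_k-z_{k'}+\frac{\eta_a}{m_a}-\frac{\eta_{a'}}{m_{a'}}
\geq\frac\theta{m_a}+\frac\theta{m_{a'}} .
$$
Choose $h\in\Gamma$ to maximize $m_h\lambda_h^\Gamma$. By the triangle inequality,
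some $r\in\{a,a'\}$ satisfies $m_r|\ip{\nu}{x_r-x_h}|\geq\theta$. Choose also
$b\in\Gamma$ with $\lambda_b^\Gamma=1$, and $\tau\in\{1,\frac12,\frac14,\ldots\}$ with
$\tau/2<m_h\lambda_h^\Gamma\leq\tau$. Then \eqref{weights} holds for $\Gamma$.

We have assigned a quadruple $(b,r,h,\tau)$ to every good circuit. There are at most
$n^3$ triples $(b,r,h)$, and
$$
\sum_\tau\tau^{1/(2d)}=\frac1{1-2^{-1/(2d)}}\leq4d<n .
$$
By \eqref{good}, the circuits assigned to some quadruple have total weight at least
$n^{-5}\tau^{1/(2d)}F$. They form $\mathcal G$.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}\label{sec-final}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $b,r,h,\tau$ and $\mathcal G$ from Lemma \ref{lem-edge}. Apply Lemma
\ref{lem-complete} with $g=m_r(x_r-x_h)$ and $x=x_h$. By \eqref{long}, we obtain
labels $a_j\in L_j$, $j\in J$, with
\begin{equation}\label{simplex}
\big|\det\big(m_r(x_r-x_h),\,(m_{a_j}(x_{a_j}-x_h))_{j\in J}\big)\big|
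\geq n^{-2d}\,\theta\,\Delta .
\end{equation}
We will insert these labels into a positive relation with the coefficient
$$
\varepsilon:=n^{-16}\tau^{1+1/d}.
$$

Let $C'$ be $C^+$ with the color of $b$ removed. Let $\chi$ be the continuous
function that equals $0$ on $[0,\frac12]$, equals $1$ on $[1,\infty)$, and is affine
in between. Define
$$
\psi(\lambda):=\chi\Big(\frac{\lambda_r}{\theta}\Big)\,
\chi\Big(\frac{2m_h\lambda_h}{\tau}\Big)
\prod_{a}\Big(1-\chi\Big(\frac{m_a\lambda_a}{2\tau}\Big)\Big),
$$
where $a$ runs over the labels with color in $C'$. We omit the first factor if $r=b$,
and the second if $h=b$. Then $\psi$ is a product of at most $dN+2\leq n$ cutoffs,
whose scales are at least $\theta\tau$. Let $\Psi$ be the function \eqref{Psi} for
$C'$ and $\psi$.

Let $\Gamma\in\mathcal G$ and $T:=\Gamma-b$. Since $\lambda_b^\Gamma=1$, we have
$D(T)=\gamma_\Gamma$ and $-v_b=\sum_{a\in T}\lambda_a^\Gamma v_a$. By
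\eqref{weights}, $\psi(\lambda^T(-v_b))=1$. Thus \eqref{long} gives
$$
\Psi(-v_b)\geq n^{-5}\tau^{1/(2d)}F .
$$
The colors in $J$ are not in $C'$, so we may apply Lemma \ref{lem-stable} once for
each $a_j$. For almost every $u$ we get
$$
\Big|\Psi\Big(u-\varepsilon\sum_{j\in J}v_{a_j}\Big)-\Psi(u)\Big|
\leq2dnF\sqrt{\frac{\varepsilon}{\theta\tau}}
=2d\,n^{-6}\tau^{1/(2d)}F\leq\frac12n^{-5}\tau^{1/(2d)}F .
$$
The function $\Psi$ is continuous at the $C'$-generic vector $-v_b$. Hence
$\Psi(u-\varepsilon\sum_jv_{a_j})>0$ along some sequence $u\to-v_b$. After passing to
a subsequence, a single transversal $T$ of $C'$ gives a positive term for all these
$u$. Put
$$
R:=T\cup\{b\}\cup\{a_j:j\in J\},
$$
which is a transversal of $[2d]$. Let $\lambda_a$, $a\in T$, be the limits of the
coefficients, and set $\lambda_b:=1$ and $\lambda_{a_j}:=\varepsilon$. Then
\begin{equation}\label{relation}
\sum_{a\in R}\lambda_av_a=0 .
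\end{equation}
By the definition of $\psi$, we have $r,h\in R$, and the weights $w_a:=m_a\lambda_a$
satisfy
\begin{equation}\label{final-weights}
w_r\geq\frac{\theta m_r}{2},\qquad w_h\geq\frac\tau4,\qquad
0\leq w_a\leq2\tau\ \ \text{for all }a\in R .
\end{equation}
Here the bounds that concern the label $b$ come directly from \eqref{weights}, and
$w_{a_j}\leq\varepsilon\leq\tau/4$.

Put $w:=\sum_{a\in R}w_a\leq4d\tau$, and let $k(a)$ denote the color of $a$. By
\eqref{relation},
$$
c:=\frac1w\sum_{a\in R}w_ax_a=\frac1w\sum_{a\in R}w_ac_{k(a)}
\in\conv\{c_1,\ldots,c_{2d}\}.
$$

It remains to find the ellipsoid. Let $K:=\{r\}\cup\{a_j:j\in J\}$. This set has $d$
elements, and $h\notin K$ by \eqref{simplex}. Put $\rho_r:=\theta m_r/4$ and
$\rho_{a_j}:=\varepsilon m_{a_j}$. From \eqref{weights} we have $\theta m_r\leq\tau$.
Together with \eqref{final-weights}, this gives $\rho_a\leq\min(w_a,w_h)$ for every
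$a\in K$. Consequently, whenever $\sum_{a\in K}|t_a|\leq1$, the point
$$
c+\frac1w\sum_{a\in K}t_a\rho_a(x_a-x_h)
$$
is a convex combination of $\{x_a:a\in R\}$. Let $A$ be the matrix with columns
$\rho_a(x_a-x_h)/(w\sqrt d)$, $a\in K$. Then $c+A\B\subset\conv\{x_a:a\in R\}$. Since
$w\sqrt d\leq n\tau$, inequality \eqref{simplex} yields
$$
|\det A|\geq(n\tau)^{-d}\cdot\frac\theta4\,\varepsilon^{d-1}\cdot
n^{-2d}\theta\Delta
=\frac14\,n^{12-19d}\,\tau^{-1/d}\,\Delta\geq n^{-19d}\Delta .
$$
Undoing the linear map of Lemma \ref{lem-normal} completes the proof.
\end{proof}

\end{document}
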